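\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}

\title[Stable isomorphism of $\Sigma^*$-algebras]{The exact range of the stable isomorphism theorem for $\Sigma^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{note}[thm]{Note}
\newtheorem{notation}[thm]{Notation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Kil}{\mathcal{K}}
\newcommand{\bw}{\Sigma^*}
\newcommand{\ssto}{\xrightarrow{\sigma}}
\newcommand{\rmto}[1]{\xrightarrow{\sigma_{#1}}}
\newcommand{\lmto}[1]{\xrightarrow{{}_{#1}\sigma}}
\newcommand{\fA}{\mathfrak{A}}
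\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Bw}{\mathscr{B}}
\newcommand{\lip}[2]{{}_{\fA}\langle #1 \,|\, #2 \rangle}
\newcommand{\rip}[2]{\langle #1 \,|\, #2 \rangle_{\fB}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
Bearden proved a Brown-Green-Rieffel theorem for unital $\bw$-algebras having an additional property. We determine how far this theorem extends when both hypotheses are dropped. Morita equivalence coincides with stable isomorphism for $\bw$-algebras with an orthogonal partition of unity. These include all unital $\bw$-algebras and all those with at most $\aleph_1$ generators, and the bound $\aleph_1$ is sharp. A Morita class is a single stable isomorphism class exactly when the unital corners of its members are $\sigma$-finite von Neumann algebras. Every other Morita class splits into a proper class of stable isomorphism classes. A modified stabilization gives a theorem valid for all $\bw$-algebras. We also prove that every $*$-isomorphism between $\bw$-algebras is a $\bw$-isomorphism, which answers a question of Bearden.
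\end{abstract}

\maketitle

\section{Introduction}

The theorem of Brown, Green, and Rieffel \cite{BGR} turns a relation defined by bimodules into an isomorphism: two $\sigma$-unital $C^*$-algebras are strongly Morita equivalent exactly when they become isomorphic after tensoring with the compact operators. The same paper shows that the countability hypothesis cannot be dropped. For $W^*$-algebras no hypothesis is needed, provided that one may amplify by a Hilbert space of any dimension \cite[8.5.31]{BLM}. This paper settles the corresponding problem for a class of algebras lying between these two.

The class is that of Davies' \emph{$\bw$-algebras} \cite{Dav68}, the $C^*$-algebras of operators that contain the limits of their weakly convergent sequences. Their Morita theory is due to Bearden \cite{Bear1,Bear2}, whose final result is a stable isomorphism theorem for unital $\bw$-algebras with an ideal-theoretic ``Property~(D)'' (Theorem~\ref{bearden} below). For an infinite cardinal $\kappa$, let $\K^\sigma_\kappa(\fA)$ be the weak sequential closure of $\K(\ell^2(\kappa))\otimes\fA$. Call $\fA$ and $\fB$ \emph{stably isomorphic} if $\K^\sigma_\kappa(\fA)\cong\K^\sigma_\kappa(\fB)$ for some $\kappa$. In view of the $W^*$-case, the statement one would like is that any two $\bw$-Morita equivalent $\bw$-algebras are stably isomorphic.

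We prove this statement for the algebras that have an orthogonal partition of unity, which we call \emph{$\sigma$-paraunital}. The hypothesis is the right one: if $\fA$ is $\sigma$-paraunital, then $\fB$ is stably isomorphic to $\fA$ if and only if it is $\sigma$-paraunital and $\bw$-Morita equivalent to $\fA$ (Theorem~\ref{positive}). All unital $\bw$-algebras qualify, with $\kappa=\aleph_0$ and without Property~(D). So do all $\bw$-algebras with at most $\aleph_1$ generators, with $\kappa=\aleph_1$. For arbitrary $\bw$-algebras we construct a stabilization $\St_\kappa(\fA)$ that is a complete Morita invariant, and that agrees with $\K^\sigma_\kappa(\fA)$ precisely in the $\sigma$-paraunital case (Theorem~\ref{complete} and Proposition~\ref{agree}). Throughout, the isomorphisms need only be $*$-isomorphisms, because these are automatically $\bw$-isomorphisms (Corollary~\ref{isos}). This answers a question raised in \cite[Section~2]{Bear1} and \cite[Note~3.3]{Bear2}.

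The unrestricted statement is false, and our main result, Theorem~\ref{main}, identifies the algebras for which it holds. Every $\bw$-algebra that is $\bw$-Morita equivalent to $\fA$ is stably isomorphic to $\fA$ if and only if $q\fA q$ is a $\sigma$-finite von Neumann algebra for each projection $q\in\fA$. If this condition fails, then for every sufficiently large regular $\kappa$ the Morita class of $\fA$ contains $2^\kappa$ algebras, no two of them stably isomorphic. For unital $\fA$ the failure begins at $\kappa=\aleph_2$. All proofs are in ZFC.

Several recent papers contain relatives of these results. Blecher and Labuschagne \cite{BL} proved that countably additive states on von Neumann algebras are sequentially weak* continuous. Choi \cite{Choi} introduced para-unital $C^*$-algebras, on which our terminology is modeled, and proved a Hilbert module version of Kaplansky's decomposition theorem \cite{Kap}. Extending work of Li \cite{Li}, Asadi and Hassanpour-Yakhdani \cite{AH} showed that all Hilbert modules over a $C^*$-algebra have frames only when it is an algebra of compact operators. Theorem~\ref{main} is a dichotomy of the same type, with a different dividing line. The invariant and the ladder systems in its proof are adapted from the theory of almost free abelian groups \cite{EM}.

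Section~2 collects background. Section~3 proves automatic continuity. In Section~4 we construct $\St_\kappa(\fA)$, and in Section~5 we use it to prove the stable isomorphism theorem. Section~6 introduces the obstruction to stable isomorphism and builds the examples. Section~7 contains the dichotomy.

\section{Background}

\subsection{$\bw$-algebras}

A \emph{$\bw$-algebra} is a nonzero $C^*$-algebra $\fA\subseteq B(\Hil)$ that is sequentially closed in the weak operator topology (WOT). An algebra that acts degenerately is tacitly restricted to its essential subspace. We write $a_n\ssto a$ for WOT-convergence of a sequence; such sequences are bounded. The terms \emph{$\sigma$-closed} and \emph{$\sigma$-continuous} refer to this convergence. A \emph{$\bw$-isomorphism} is a $*$-isomorphism that is $\sigma$-continuous in both directions. The symbol $\cong$ means $*$-isomorphic, and infinite sums of operators are strong sums.

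The smallest $\sigma$-closed set containing a set $S$ of operators is denoted $\Bw(S)$. If $S$ is a nonzero $*$-algebra, then $\Bw(S)$ is a $\bw$-algebra \cite[Lemma~2.1]{Dav68}. Since multiplication is separately WOT-continuous, the multiplier algebra $M(\fA)\subseteq B(\Hil)$ is a $\bw$-algebra, and so is the corner $P\fA P$ for every nonzero projection $P\in M(\fA)$. The following facts are standard.

\begin{lemma}\label{basic}
Let $\fA\subseteq B(\Hil)$ be a $\bw$-algebra.
\begin{enumerate}
\item Each element of $\Bw(S)$ lies in $\Bw(S_0)$ for some countable $S_0\subseteq S$.
\item If $a=v|a|$ is the polar decomposition of $a\in\fA$, then $v\in\fA$. Countable suprema of projections in $\fA$ belong to $\fA$. Every countable subset of $\fA$ lies in $p\fA p$ for some projection $p\in\fA$.
\item If each of two projections in $\fA$ is Murray-von Neumann equivalent in $\fA$ to a subprojection of the other, then they are equivalent in $\fA$.
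\end{enumerate}
\end{lemma}

\proof
(1) The union of the sets $\Bw(S_0)$ is $\sigma$-closed.

(2) We have $a(|a|+\frac1n)^{-1}\to v$ strongly, so $v$ and both support projections of $a$ are in $\fA$. The projection $\bigvee_n p_n$ is the support of $\sum_n 2^{-n}p_n$. For the last claim, take the supremum of the left and right supports of the given elements.

(3) We may assume that the projections are $f\le e$, and that $w^*w=e$ and $ww^*\le f$ for some $w\in\fA$. The projections $w^n(e-f)w^{*n}$, $n\ge0$, are mutually orthogonal. If $g\in\fA$ is their sum, then $u=wg+e-g$ satisfies $u^*u=e$ and $uu^*=f$.
\endproof

\subsection{$\bw$-Morita equivalence}

Let $\fX$ be a right $C^*$-module over a $\bw$-algebra $\fB\subseteq B(\Hil)$. Write $x_n\rmto{\fB}x$ if $\rip{x_n}{y}\ssto\rip{x}{y}$ for all $y\in\fX$. One calls $\fX$ a \emph{$\bw$-module} if such a limit $x$ exists whenever all the sequences $(\rip{x_n}{y})_n$ are $\sigma$-convergent. Equivalently, $\fX$ is $\sigma$-closed in $B(\Hil,\fX\otimes_\fB\Hil)$ \cite[Proposition~3.4]{Bear1}. It is \emph{$\sigma$-full} if the span of its inner products has $\sigma$-closure $\fB$. Left modules, and the notation $x_n\lmto{\fA}x$, are treated symmetrically.

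\begin{defn}[{\cite[Definition~3.2]{Bear2}}]\label{Me}
Two $\bw$-algebras $\fA$ and $\fB$ are (strongly) \emph{$\bw$-Morita equivalent} if there is an $\fA$-$\fB$ bimodule $\fX$ such that:
\begin{enumerate}
\item $\fX$ is a $\sigma$-full $\bw$-module on both sides;
\item $\lip{x}{y}z=x\rip{y}{z}$ for all $x,y,z\in\fX$;
\item $x_n\lmto{\fA}x$ if and only if $x_n\rmto{\fB}x$.
\end{enumerate}
\end{defn}

A family $(P_i)$ of projections in $M(\fC)$ is \emph{$\sigma$-full} if the span of the elements $aP_ib$, with $a,b\in\fC$, has $\sigma$-closure $\fC$. A corner $P\fC P$ is $\sigma$-full if the single projection $P$ is.

\begin{thm}[{\cite[Corollary~4.6 and Theorem~6.2]{Bear2}}]\label{corners}
$\bw$-Morita equivalence is an equivalence relation, and it is implied by $\bw$-isomorphism. It holds between $\fA$ and $\fB$ if and only if these are $\bw$-isomorphic to $\sigma$-full corners $P\fC P$ and $P^\perp\fC P^\perp$ of some $\bw$-algebra $\fC$.
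\end{thm}

Applying this to $(P\oplus1)M_2(\fC)(P\oplus1)$ shows that every $\sigma$-full corner $P\fC P$ is $\bw$-Morita equivalent to $\fC$.

\begin{notation}\label{matrices}
For a set $I$, let $\K^\sigma_I(\fA)$ be the set of bounded operators on $\ell^2(I)\otimes\Hil$ whose matrix entries lie in $\fA$, with only countably many nonzero. This set is $\sigma$-closed, and each of its elements is a strong limit of a sequence of finite truncations. Hence it equals $\Bw(\K(\ell^2(I))\otimes\fA)$. We write $\M(\fA)=\K^\sigma_\N(\fA)$, and $E_{ij}$ for the matrix units. A bounded matrix over $M(\fA)$ with countably many nonzero entries in each row and each column is a multiplier of $\K^\sigma_I(\fA)$.
\end{notation}

A unital $\bw$-algebra $\fB$ has \emph{Property~(D)} if every closed ideal $J$ with $\Bw(J)=\fB=M(J)$ contains a sequence that is $\sigma$-convergent to $1$. The result that we extend is the following.

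\begin{thm}[{\cite[Theorem~8.13]{Bear2}}]\label{bearden}
Two unital $\bw$-algebras $\fA$ and $\fB$ with Property~(D) are $\bw$-Morita equivalent if and only if $\M(\fA)$ and $\M(\fB)$ are $\bw$-isomorphic.
\end{thm}

\section{Automatic $\sigma$-continuity}

A positive functional $\varphi$ on a $\bw$-algebra is \emph{sequentially normal} if $\varphi(a_n)\to\varphi(a)$ for every bounded monotone sequence $(a_n)$ of selfadjoint elements with strong limit $a$. Since $a$ is the supremum or infimum of the sequence in the algebra, this notion depends only on the $C^*$-algebra structure.

For von Neumann algebras the next theorem is part of \cite[Theorem~1.1]{BL}, where it is proved by disintegration. Our proof uses Mazur's lemma, as does the commutative argument in \cite[Section~2]{BL}. It then uses a resolvent version of the noncommutative Egoroff argument (cf.\ \cite[Section~2.7]{Ped}).

\begin{thm}\label{states}
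Every sequentially normal positive functional on a $\bw$-algebra is $\sigma$-continuous.
\end{thm}

\proof
Suppose that $\varphi$ is a counterexample on $\fA$. After taking real or imaginary parts, passing to a subsequence, and scaling, we have selfadjoint contractions $a_n\ssto0$ with $\varphi(a_n)\ge c>0$ for all $n$. By Lemma~\ref{basic}~(2) we may pass to a corner, and so assume that $\fA$ is unital and $\varphi$ is a state.

The images of the $a_n$ in the GNS space of $\varphi$ are bounded, so we may assume that they converge weakly. By Mazur's lemma there are $b_n\in\mathrm{conv}\{a_k:k\ge n\}$ whose images approximate the weak limit so closely that $d_n=b_{n+1}-b_n$ satisfies
\[ \sum_{n=1}^\infty 4^n\varphi(d_n^2)\le c^2/4. \]
We still have $b_n\ssto0$ and $\varphi(b_n)\ge c$. Put
\[ s_N=\sum_{n=1}^N4^nd_n^2,\qquad h_N=(1+s_N)^{-1}. \]
The $h_N$ decrease strongly to some $h\in\fA$ with $0\le h\le1$. Since $1-h_N\le s_N$, sequential normality gives $\varphi(1-h)\le c^2/4$.

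For each $n$ we have $h^2\le h\le h_n\le(1+4^nd_n^2)^{-1}$, and so
\[ \|d_nh\|^2=\|d_nh^2d_n\|\le\|d_n^2(1+4^nd_n^2)^{-1}\|\le4^{-n}. \]
Thus $(b_nh)$ converges in norm. Its WOT-limit is $0$, so $\|b_nh\|\to0$. By the Cauchy-Schwarz inequality,
\[ c\le\varphi(b_n)\le\|b_nh\|+\varphi((1-h)^2)^{1/2}\le\|b_nh\|+c/2. \]
This is impossible for large $n$.
\endproof

\begin{cor}\label{isos}
Every $*$-isomorphism between $\bw$-algebras is a $\bw$-isomorphism.
\end{cor}

\proof
Let $\theta:\fA\to\fB\subseteq B(\Hil)$ be a $*$-isomorphism. For $\xi\in\Hil$, the functional $a\mapsto\langle\theta(a)\xi,\xi\rangle$ is sequentially normal, hence $\sigma$-continuous. By polarization $\theta$ is $\sigma$-continuous. The same argument applies to $\theta^{-1}$.
\endproof

The next consequence answers the other question in \cite[Note~3.3]{Bear2}.

\begin{cor}\label{three}
In Definition~\ref{Me}, conditions \textup{(1)} and \textup{(2)} imply \textup{(3)}.
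\end{cor}

\proof
By \cite[Lemma~3.5]{Bear2} and its mirror image, each algebra acts by an isometric $*$-homomorphism into the operators that are adjointable for the other inner product.

Fix $w\in\fX$, and let $w=u|w|$ be its polar decomposition in $B(\Hil,\fX\otimes_\fB\Hil)$. As in Lemma~\ref{basic}~(2), $u\in\fX$. Put $e=\rip{u}{u}$ and $f=\lip{u}{u}$. Then $e$ is a projection and $fu=ue=u$, so $f$ is a projection too. Define
\[ \psi:e\fB e\to f\fA f,\qquad \psi(b)=\lip{ub}{u}. \]
Condition (2) gives $\psi(b)u=ub$. It follows that $\psi$ is a $*$-homomorphism, with inverse $a\mapsto\rip{u}{au}$. By Corollary~\ref{isos}, the map
\[ b\mapsto\lip{wb}{w}=\psi(|w|\,b\,|w|) \]
is $\sigma$-continuous on $\fB$. By polarization, so is $b\mapsto\lip{wb}{z}$ for all $w,z\in\fX$.

Now suppose that $x_n\rmto{\fB}0$. For $w,y,z\in\fX$ we get
\[ \lip{w}{y}\,\lip{x_n}{z}=\lip{w\rip{y}{x_n}}{z}\ssto0. \]
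By uniform boundedness $(x_n)$ is bounded, and hence so is $(\lip{x_n}{z})$. By $\sigma$-fullness, the ranges of the operators $\lip{y}{w}$ span a dense subspace of the Hilbert space of $\fA$. Therefore $\lip{x_n}{z}\ssto0$, that is, $x_n\lmto{\fA}0$. The converse is symmetric.
\endproof

\begin{cor}\label{cstar}
If two $\bw$-algebras are strongly Morita equivalent as $C^*$-algebras, then they are $\bw$-Morita equivalent.
\end{cor}

\proof
Let $X$ be an $\fA$-$\fB$ $C^*$-imprimitivity bimodule. By Corollary~\ref{three} and symmetry, it suffices to show that $X$ is a right $\bw$-module. Suppose that $(\rip{y}{x_n})_n$ is $\sigma$-convergent for all $y\in X$. Choose a projection $p\in\fA$ such that every $\lip{x_n}{x_n}$ lies in $p\fA p$. Then $px_n=x_n$. A norm-dense ideal contains every projection, so $p=\sum_{k=1}^m\lip{y_k}{z_k}$ for some $y_k,z_k\in X$. Hence $x_n=\sum_ky_k\rip{z_k}{x_n}$. If $\rip{z_k}{x_n}\ssto b_k$, then $x_n\rmto{\fB}\sum_ky_kb_k$.
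\endproof

\section{A complete invariant for $\bw$-Morita equivalence}

From now on $\kappa$ and $\lambda$ denote infinite cardinals. A $*$-isomorphism $\fA\to\fB$, applied entrywise, gives a $*$-isomorphism $\K^\sigma_I(\fA)\to\K^\sigma_I(\fB)$. Indeed, it preserves the norms of finite truncations, and by Corollary~\ref{isos} it preserves the series that define matrix products. Also $\K^\sigma_I(\K^\sigma_J(\fA))=\K^\sigma_{I\times J}(\fA)$. So an isomorphism $\K^\sigma_\lambda(\fA)\cong\K^\sigma_\lambda(\fB)$ yields one for every larger $\lambda$, and stable isomorphism is an equivalence relation. It implies $\bw$-Morita equivalence, because $\fA$ is a $\sigma$-full corner of $\K^\sigma_\lambda(\fA)$.

\begin{defn}
For a set $F$ of projections in $\fA$, put
\[ R(F)=\Big\{a\in\fA: a=\Big(\bigvee F_0\Big)a\text{ for some countable }F_0\subseteq F\Big\}. \]
We call $F$ a \emph{cover} of $\fA$ if $R(F)=\fA$. The \emph{weight} $w(\fA)$ is the least infinite cardinal $\kappa$ such that $\fA$ has a cover with at most $\kappa$ members.
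\end{defn}

The set $R(F)$ is the smallest $\sigma$-closed right ideal containing $F$. In particular, covers are $\sigma$-full families. The set of all projections in $\fA$ is a cover, and $w(\fA)=\aleph_0$ if and only if $\fA$ is unital. If $\fA$ is generated as a $\bw$-algebra by $\kappa$ elements, then their left and right supports form a cover, so $w(\fA)\le\kappa$.

\begin{lemma}\label{compare}
Let $(q_j)_{j\in J}$ be a $\sigma$-full family of projections in a $\bw$-algebra $\fC$, and let $p\in\fC$ be a projection. There are indices $j_n\in J$ and partial isometries $v_n\in\fC$, for $n\in\N$, such that $v_n=q_{j_n}v_n$ and $p=\sum_nv_n^*v_n$.
\end{lemma}

\proof
By Lemma~\ref{basic}~(1), $p$ lies in the $\sigma$-closure of the span of a sequence of elements $a_nq_{j_n}b_n$. Put $z_n=q_{j_n}b_n$. Any vector annihilated by all the $z_n$ is then annihilated by $p$.

Set $r_1=p$. Recursively, let $v_n$ be the partial isometry in the polar decomposition of $z_nr_n$, and put $r_{n+1}=r_n-v_n^*v_n$. Then $v_n=q_{j_n}v_n$, the $r_n$ are decreasing projections, and $z_nr_{n+1}=0$. Their limit $r\le p$ satisfies $z_nr=0$ for all $n$. Hence $r=pr=0$.
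\endproof

Let $\mathbf p=(p_i)_{i\in I}$ be a $\sigma$-full family of projections in $\fC$ with $|I|\le\kappa$. Let $D_{\mathbf p}$ be the diagonal matrix, indexed by $I\times\kappa$, with the entry $p_i$ at $(i,\alpha)$. It is a multiplier of $\K^\sigma_{I\times\kappa}(\fC)$, and we set
\[ \St_\kappa(\fC;\mathbf p)=D_{\mathbf p}\,\K^\sigma_{I\times\kappa}(\fC)\,D_{\mathbf p}. \]
The ideal generated by this corner contains $E_{st}\otimes ap_ib$ for all indices $s,t$, all $i\in I$, and all $a,b\in\fC$. So the corner is $\sigma$-full, and $\St_\kappa(\fC;\mathbf p)$ is $\bw$-Morita equivalent to $\fC$. The construction is reminiscent of the Morita theory of rings with local units \cite{AM}. The next proof is the familiar comparison of infinite multiples of projections (cf.\ \cite{Brown}).

\begin{prop}\label{indep}
If $\mathbf p=(p_i)_{i\in I}$ and $\mathbf q=(q_j)_{j\in J}$ are $\sigma$-full families of projections in $\fC$ with $|I|,|J|\le\kappa$, then $\St_\kappa(\fC;\mathbf p)\cong\St_\kappa(\fC;\mathbf q)$.
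\end{prop}

\proof
Let $\Lambda=(I\sqcup J)\times\kappa$, and regard $D_{\mathbf p}$ and $D_{\mathbf q}$ as projections in the $\bw$-algebra $M(\K^\sigma_\Lambda(\fC))$. By Lemma~\ref{compare}, write $p_i=\sum_nv_{i,n}^*v_{i,n}$ with $v_{i,n}=q_{j(i,n)}v_{i,n}$. Fix an injection $\beta:I\times\kappa\times\N\to\kappa$, and put
\[ V=\sum_{i,\alpha,n}E_{(j(i,n),\beta(i,\alpha,n)),\,(i,\alpha)}\otimes v_{i,n}. \]
The summands are partial isometries with orthogonal initial projections and orthogonal final projections. So $V$ is a partial isometry, with $V^*V=D_{\mathbf p}$ and $VV^*\le D_{\mathbf q}$. It has at most one nonzero entry in each row and countably many in each column, so it is a multiplier.

By symmetry and Lemma~\ref{basic}~(3), there is a multiplier $U$ with $U^*U=D_{\mathbf p}$ and $UU^*=D_{\mathbf q}$. The map $a\mapsto UaU^*$ is the required isomorphism.
\endproof

For $\kappa\ge w(\fA)$ we may therefore write $\St_\kappa(\fA)$ for $\St_\kappa(\fA;\mathbf p)$, where $\mathbf p$ is any cover with at most $\kappa$ members.

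\begin{thm}\label{complete}
Let $\fA$ and $\fB$ be arbitrary $\bw$-algebras, and let $\kappa\ge w(\fA),w(\fB)$. The following are equivalent:
\begin{enumerate}
\item $\fA$ and $\fB$ are $\bw$-Morita equivalent;
\item $\St_\kappa(\fA)\cong\St_\kappa(\fB)$;
\item $\M(\fA)$ and $\M(\fB)$ are strongly Morita equivalent as $C^*$-algebras.
\end{enumerate}
\end{thm}

\proof
Each algebra is $\bw$-Morita equivalent to both of its stabilizations. So (2) implies (1) by Corollary~\ref{isos}, and (3) implies (1) by Corollary~\ref{cstar}.

Assume (1). By Theorem~\ref{corners} we may take $\fA=P\fC P$ and $\fB=P^\perp\fC P^\perp$ with $P$ and $P^\perp$ $\sigma$-full. Let $\mathbf p$ and $\mathbf q$ be covers of $\fA$ and $\fB$ with at most $\kappa$ members. The $\sigma$-closed ideal of $\fC$ generated by $\mathbf p$ contains $\fA$. It then contains each $aPb$ with $a,b\in\fC$, since $aPb=alb$, where $l\in\fA$ is the left support of $Pb$. Thus $\mathbf p$ is $\sigma$-full in $\fC$, and so is $\mathbf q$. Since $p_i\fC p_{i'}=p_i\fA p_{i'}$, and similarly for $\mathbf q$, Proposition~\ref{indep} gives
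\[ \St_\kappa(\fA)=\St_\kappa(\fC;\mathbf p)\cong\St_\kappa(\fC;\mathbf q)=\St_\kappa(\fB). \]

For (3), let $a\in\M(\fC)$, and choose a projection $r\in\fC$ with $a=(1\otimes r)a$. By Lemma~\ref{compare}, $r=\sum_nv_n^*v_n$ with $v_n=Pv_n$. Take an injection $\beta:\N\times\N\to\N$, and put $V=\sum_{m,n}E_{\beta(m,n),m}\otimes v_n\in\M(\fC)$. Then $a=V^*(1\otimes P)Va$. So $1\otimes P$ is full in the $C^*$-algebraic sense, and likewise $1\otimes P^\perp$. Hence $\M(\fA)$ and $\M(\fB)$ are complementary full corners of a $C^*$-algebra, and such corners are strongly Morita equivalent \cite[Theorem~1.1]{BGR}.
\endproof

\section{The stable isomorphism theorem for $\sigma$-paraunital algebras}

\begin{defn}
A \emph{partition of unity} in $\fA$ is a cover consisting of mutually orthogonal projections. We call $\fA$ \emph{$\sigma$-paraunital} if it has a partition of unity.
\end{defn}

If $(p_i)$ is a partition of unity, then $\sum_ip_i=1$. Moreover, for each $a\in\fA$ we have $p_ia=ap_i=0$ for all but countably many $i$.

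\begin{prop}\label{aleph1}
If $w(\fA)\le\aleph_1$, then $\fA$ is $\sigma$-paraunital.
\end{prop}

\proof
Let $(q_\alpha)_{\alpha<\omega_1}$ be a cover, with repetitions allowed. For $\delta<\omega_1$, put $f_\delta=\bigvee_{\alpha<\delta}q_\alpha\in\fA$ and $p_\delta=f_{\delta+1}-f_\delta$. The $p_\delta$ are orthogonal, and $f_\delta=\sum_{\gamma<\delta}p_\gamma$ by transfinite induction. Every $a\in\fA$ satisfies $a=f_\delta a$ for some $\delta<\omega_1$.
\endproof

The following is an analogue of Kaplansky's theorem \cite{Kap}; compare \cite[Corollary~4.3]{Choi}.

\begin{lemma}\label{kaplansky}
If $\fC$ is $\sigma$-paraunital and $P\in M(\fC)$ is a nonzero projection, then $P\fC P$ is $\sigma$-paraunital.
\end{lemma}

\proof
Let $(r_k)$ be a partition of unity in $\fC$. Form a graph on the indices by joining $k$ and $k'$ when $r_{k'}Pr_k\ne0$. Since $Pr_k\in\fC$, each vertex has countably many neighbors. So each connected component $c$ is countable, and $f_c=\sum_{k\in c}r_k$ belongs to $\fC$. The $f_c$ form a partition of unity, and $f_{c'}Pf_c=0$ for $c\ne c'$. Thus each $f_c$ commutes with $P$, and $(Pf_c)$ is a partition of unity in $P\fC P$.
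\endproof

\begin{prop}\label{agree}
For $\kappa\ge w(\fA)$, we have $\K^\sigma_\kappa(\fA)\cong\St_\kappa(\fA)$ if and only if $\fA$ is $\sigma$-paraunital.
\end{prop}

\proof
$(\implies)$ The diagonal entries of $D_{\mathbf p}$ give a partition of unity in $\St_\kappa(\fA)$. Since $\fA$ is a corner of $\K^\sigma_\kappa(\fA)$, Lemma~\ref{kaplansky} applies.

$(\impliedby)$ Let $\mathbf p=(p_i)_{i\in I}$ be a partition of unity by nonzero projections. Given any cover, each $p_i$ fails to be orthogonal to some member of it, and each member is orthogonal to all but countably many $p_i$. Hence $|I|\le\kappa$. With $\eps_s$ denoting the standard basis vectors, define
\[ W:\ell^2(\kappa)\otimes\Hil\to\ell^2(I\times\kappa)\otimes\Hil,\qquad W(\eps_\alpha\otimes\xi)=\sum_i\eps_{(i,\alpha)}\otimes p_i\xi. \]
Then $W^*W=1$ and $WW^*=D_{\mathbf p}$. For $a\in\K^\sigma_\kappa(\fA)$, the entries of $WaW^*$ are the elements $p_ia_{\alpha\beta}p_{i'}$, and only countably many are nonzero. For $b\in\St_\kappa(\fA;\mathbf p)$, the operator $W^*bW$ has countably many nonzero entries, each a $\sigma$-limit of finite sums of entries of $b$. So $a\mapsto WaW^*$ maps $\K^\sigma_\kappa(\fA)$ isomorphically onto $\St_\kappa(\fA;\mathbf p)$.
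\endproof

\begin{thm}\label{positive}
Let $\fA$ be a $\sigma$-paraunital $\bw$-algebra, let $\fB$ be any $\bw$-algebra, and let $\kappa=\max\{w(\fA),w(\fB)\}$. The following are equivalent:
\begin{enumerate}
\item $\fB$ is $\sigma$-paraunital and $\bw$-Morita equivalent to $\fA$;
\item $\K^\sigma_\kappa(\fA)\cong\K^\sigma_\kappa(\fB)$;
\item $\fA$ and $\fB$ are stably isomorphic.
\end{enumerate}
\end{thm}

\proof
If (1) holds, then Theorem~\ref{complete} and Proposition~\ref{agree} give
\[ \K^\sigma_\kappa(\fA)\cong\St_\kappa(\fA)\cong\St_\kappa(\fB)\cong\K^\sigma_\kappa(\fB). \]
Clearly (2) implies (3). Finally, suppose that $\K^\sigma_\lambda(\fA)\cong\K^\sigma_\lambda(\fB)$. Then $\fA$ and $\fB$ are $\bw$-Morita equivalent. If $(p_i)$ is a partition of unity in $\fA$, then $(E_{\alpha\alpha}\otimes p_i)$ is one in $\K^\sigma_\lambda(\fA)$. So $\fB$ is $\sigma$-paraunital by Lemma~\ref{kaplansky}.
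\endproof

Together with Proposition~\ref{aleph1}, this gives:

\begin{cor}\label{small}
Let $\fA$ and $\fB$ be $\bw$-algebras.
\begin{enumerate}
\item If both are unital, then they are $\bw$-Morita equivalent if and only if $\M(\fA)\cong\M(\fB)$ as $C^*$-algebras.
\item If both have weight at most $\aleph_1$, then they are $\bw$-Morita equivalent if and only if $\K^\sigma_{\aleph_1}(\fA)\cong\K^\sigma_{\aleph_1}(\fB)$ as $C^*$-algebras.
\end{enumerate}
\end{cor}

\begin{note}
The cardinal in Theorem~\ref{positive} cannot be lowered in general. Take $\fA=\mathbb C$ and $\fB=\K^\sigma_\kappa(\mathbb C)$. For $\lambda<\kappa$, the maximal orthogonal families of minimal projections in $\K^\sigma_\lambda(\fA)$ and $\K^\sigma_\lambda(\fB)$ have sizes $\lambda$ and $\kappa$ respectively.

The removal of Property~(D) by itself is elementary, since every unital $\bw$-algebra has it. If $J$ is a closed ideal with $1\in\Bw(J)$, then $1\in\Bw(J_0)$ for a separable $C^*$-subalgebra $J_0\subseteq J$, by Lemma~\ref{basic}~(1). So $J_0$ acts nondegenerately, and any sequential approximate identity for $J_0$ converges strongly to $1$.
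\end{note}

\section{An obstruction to stable isomorphism}

In this section $\kappa$ is a regular uncountable cardinal. A \emph{club} is a closed unbounded subset of $\kappa$, and a set is \emph{stationary} if it meets every club. For $S\subseteq\kappa$, let $[S]$ be the class of subsets of $\kappa$ that agree with $S$ on some club. We adapt Eklof's $\Gamma$-invariant of abelian groups (see \cite[Chapter~IV]{EM}).

Let $F$ be a set of projections in $\fA\subseteq B(\Hil)$, and let $P_F=\bigvee F$, computed in $B(\Hil)$. This is the projection onto $[R(F)\Hil]$. Call $R(F)$ \emph{complemented} if $P_F\fA\subseteq R(F)$. Equivalently, every $a\in\fA$ is a sum $r+s$ with $r\in R(F)$ and $R(F)^*s=0$. The second form shows that $*$-isomorphisms preserve this property.

\begin{defn}
Suppose that $w(\fA)\le\kappa$. A \emph{filtration} of $\fA$ is an increasing family $(F_\delta)_{\delta<\kappa}$ of sets of projections in $\fA$ such that $|F_\delta|<\kappa$ for all $\delta$, $F_\delta=\bigcup_{\gamma<\delta}F_\gamma$ at limit ordinals, and $\bigcup_\delta F_\delta$ is a cover. Put
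\[ \Gamma_\kappa(\fA)=\big[\{\delta<\kappa:R(F_\delta)\text{ is not complemented}\}\big]. \]
\end{defn}

Filtrations are obtained by enumerating a cover. The class $\Gamma_\kappa(\fA)$ does not depend on the choice. Indeed, let $(F'_\delta)$ be another filtration. By regularity there is a map $g:\kappa\to\kappa$ with $F_\delta\subseteq R(F'_{g(\delta)})$ and $F'_\delta\subseteq R(F_{g(\delta)})$. The limit ordinals closed under $g$ form a club, on which $R(F_\delta)=R(F'_\delta)$.

\begin{prop}\label{invariant}
If $\fA$ and $\fB$ are stably isomorphic and have weight at most $\kappa$, then $\Gamma_\kappa(\fA)=\Gamma_\kappa(\fB)$.
\end{prop}

\proof
For $J\subseteq\lambda$ and a set $F$ of projections in $\fA$, write
\[ J\otimes F=\{E_{jj}\otimes p:j\in J,\ p\in F\}. \]
Elements of $\K^\sigma_\lambda(\fA)$ have countably many nonzero entries. Hence $R(J\otimes F)$ consists of those elements whose entries lie in $R(F)$ and whose rows outside $J$ vanish.

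Let $\theta:\K^\sigma_\lambda(\fA)\to\K^\sigma_\lambda(\fB)$ be a $*$-isomorphism, where we may assume that $\lambda\ge\kappa$. We first reduce to $\lambda=\kappa$. Let $F$ and $F'$ be covers of $\fA$ and $\fB$ with at most $\kappa$ members. For each $j$, the matrices in $\theta(\{j\}\otimes F)$ and $\theta^{-1}(\{j\}\otimes F')$ involve at most $\kappa$ indices in total. Starting from any set of $\kappa$ indices and closing off in countably many steps, we obtain $J\subseteq\lambda$ with $|J|=\kappa$ such that all matrices in $\theta(J\otimes F)$ and $\theta^{-1}(J\otimes F')$ are supported in $J\times J$. Then $\theta(R(J\otimes F))=R(J\otimes F')$. Intersecting these right ideals with their adjoints gives $\theta(\K^\sigma_J(\fA))=\K^\sigma_J(\fB)$.

It remains to show that $\Gamma_\kappa(\K^\sigma_\kappa(\fA))=\Gamma_\kappa(\fA)$. If $(F_\delta)$ is a filtration of $\fA$, then $(\delta\otimes F_\delta)$ is a filtration of $\K^\sigma_\kappa(\fA)$. The projection $P_{\delta\otimes F_\delta}$ is diagonal, with the entry $P_{F_\delta}$ at each index below $\delta$ and $0$ elsewhere. By the first paragraph, for $\delta>0$ the ideal $R(\delta\otimes F_\delta)$ is complemented if and only if $R(F_\delta)$ is.
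\endproof

We now realize many values of $\Gamma_\kappa$ within one Morita class.

\begin{prop}\label{ladder}
Suppose that some projection $p\in\fA$ dominates an orthogonal family $(e_\alpha)_{\alpha<\omega_1}$ of nonzero projections in $\fA$. Let $\kappa\ge\max\{\aleph_2,w(\fA)\}$ be regular, and let $S\subseteq\kappa$ be a set of ordinals of cofinality $\omega_1$. Then there is a $\bw$-algebra $\fB_S$, $\bw$-Morita equivalent to $\fA$, with $w(\fB_S)\le\kappa$ and $\Gamma_\kappa(\fB_S)=[S]$.
\end{prop}

\proof
Let $\fA$ act on $\Hil$, and let $(p_\gamma)_{\gamma<\kappa}$ be a cover. Replacing $p_\gamma$ by $p_\gamma\vee p$, we may assume that $p_\gamma\ge p$. Put $e=\sum_\alpha e_\alpha\in B(\Hil)$; this projection need not lie in $\fA$. For each $\delta\in S$ fix a \emph{ladder}, that is, a strictly increasing map $\eta_\delta:\omega_1\to\delta$ with unbounded range.

Let $\Kil=\ell^2(\kappa\sqcup\kappa)\otimes\Hil$, and denote the basis vectors in the two copies of $\kappa$ by $\eps_\gamma$ and $\eps'_\gamma$. For a basis vector $\eps$ and $a\in B(\Hil)$, write $\eps\otimes a$ for the map $\xi\mapsto\eps\otimes a\xi$. Define partial isometries from $\Hil$ to $\Kil$ by
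\[ u_\gamma=\eps_\gamma\otimes p_\gamma\quad(\gamma<\kappa),\qquad
x_\delta=\sum_{\alpha<\omega_1}\eps_{\eta_\delta(\alpha)}\otimes e_\alpha+\eps'_\delta\otimes(p-e)\quad(\delta\in S). \]
Let $G$ be the set of all of these operators.

We claim that $g^*g'\in\fA$ for all $g,g'\in G$. The product $u_\gamma^*u_{\gamma'}$ is $p_\gamma$ or $0$. The product $u_\gamma^*x_\delta$ is $e_\alpha$ if $\gamma=\eta_\delta(\alpha)$, and is $0$ if $\gamma$ is not on the ladder. Also $x_\delta^*x_\delta=p$. Finally, for $\delta<\delta'$,
\[ x_\delta^*x_{\delta'}=\sum\{e_\alpha:\eta_\delta(\alpha)=\eta_{\delta'}(\alpha)\}. \]
This sum is countable, because $\eta_{\delta'}(\alpha)\ge\delta$ for all large $\alpha$. So it lies in $\fA$, which proves the claim. It follows that the operators $gag'^*$, with $g,g'\in G$ and $a\in\fA$, span a $*$-algebra. Let $\fB_S$ be its $\sigma$-closure in $B(\Kil)$.

To prove Morita equivalence, regard the members of $G$ as maps into $\Kil\oplus\Hil$, and let $\iota:\Hil\to\Kil\oplus\Hil$ be the inclusion. Let $\fC$ be the $\sigma$-closure of the $*$-algebra spanned by the operators $gag'^*$ with $g,g'\in G\cup\{\iota\}$ and $a\in\fA$. Then $P=\iota\iota^*$ is a multiplier of $\fC$, and its two corners are $\iota\fA\iota^*$ and $\fB_S$. The identity
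\[ gabg'^*=(ga\iota^*)P(\iota bg'^*)\qquad(a,b\in\fA) \]
shows that the $\sigma$-closed ideal generated by $\iota\fA\iota^*$ is $\fC$, so $P$ is $\sigma$-full. The identity
\[ \iota p_\gamma\iota^*=(\iota p_\gamma u_\gamma^*)P^\perp(u_\gamma p_\gamma\iota^*) \]
shows that the $\sigma$-closed ideal generated by $\fC P^\perp\fC$ contains $\iota\fA\iota^*$. So $P^\perp$ is $\sigma$-full too, and Theorem~\ref{corners} applies.

We now compute $\Gamma_\kappa(\fB_S)$. For $\delta<\kappa$ put
\[ G_\delta=\{u_\gamma:\gamma<\delta\}\cup\{x_\gamma:\gamma\in S,\ \gamma<\delta\},\qquad F_\delta=\{gg^*:g\in G_\delta\}. \]
The projections $gg^*$ lie in $\fB_S$, and $gag'^*\in R(F_\delta)$ whenever $g\in G_\delta$. So $(F_\delta)$ is a filtration, and $w(\fB_S)\le\kappa$.

Let $\Pi_\delta$ be the projection of $\Kil$ onto the closed span of the spaces $\eps_\gamma\otimes\Hil$ and $\eps'_\gamma\otimes\Hil$ with $\gamma<\delta$. Then $\Pi_\delta g=g$ for $g\in G_\delta$. For $\gamma\ge\delta$ we have $\Pi_\delta u_\gamma=0$ and, if $\gamma\in S$,
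\begin{equation}\label{cut}
\Pi_\delta x_\gamma=\sum\{u_{\eta_\gamma(\alpha)}e_\alpha:\eta_\gamma(\alpha)<\delta\}.
\end{equation}
In each case the range of $\Pi_\delta g$ lies in the range of $P_{F_\delta}$. Since $P_{F_\delta}\le\Pi_\delta$, we conclude that $P_{F_\delta}g=\Pi_\delta g$ for all $g\in G$.

Suppose that $\delta\notin S$. In \eqref{cut} we then have $\gamma>\delta$, so the sum is countable. Hence $P_{F_\delta}gag'^*\in R(F_\delta)$ for all $g,g'\in G$ and $a\in\fA$. The set of $b\in\fB_S$ with $P_{F_\delta}b\in R(F_\delta)$ is a $\sigma$-closed subspace, so it is all of $\fB_S$. Thus $R(F_\delta)$ is complemented.

Suppose that $\delta\in S$ and that $R(F_\delta)$ is complemented. Then $b=P_{F_\delta}x_\delta x_\delta^*$ lies in $R(F_0')$ for some countable $F_0'\subseteq F_\delta$. Since $\delta$ has uncountable cofinality, $b=\Pi_\gamma b$ for some $\gamma<\delta$. On the other hand,
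\[ bx_\delta=\Pi_\delta x_\delta=\sum_{\alpha<\omega_1}\eps_{\eta_\delta(\alpha)}\otimes e_\alpha. \]
This operator is not fixed by $\Pi_\gamma$, because $\eta_\delta(\alpha)\ge\gamma$ for some $\alpha$, and $e_\alpha\ne0$. This is a contradiction.

So $R(F_\delta)$ fails to be complemented exactly when $\delta\in S$.
\endproof

\section{The range of the Brown-Green-Rieffel theorem for $\bw$-algebras}

It remains to treat the algebras to which Proposition~\ref{ladder} does not apply.

\begin{defn}
A $\bw$-algebra $\fA$ is \emph{locally $\sigma$-finite} if no projection in $\fA$ dominates an uncountable orthogonal family of nonzero projections in $\fA$.
\end{defn}

The proof of the next lemma is a standard exhaustion argument. We use Kadison's theorem \cite[Theorem~2.4.4]{Ped}: a $C^*$-algebra of operators that contains the strong limits of its bounded increasing nets of selfadjoint elements is a von Neumann algebra.

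\begin{lemma}\label{sfinite}
For a $\bw$-algebra $\fA\subseteq B(\Hil)$, the following are equivalent:
\begin{enumerate}
\item $\fA$ is locally $\sigma$-finite;
\item $q\fA q$ has a faithful state for every nonzero projection $q\in\fA$;
\item $q\fA q$ is a $\sigma$-finite von Neumann algebra on $q\Hil$ for every nonzero projection $q\in\fA$.
\end{enumerate}
\end{lemma}

\proof
The implications $(3)\Rightarrow(2)\Rightarrow(1)$ are clear. Assume (1). Let $f\in\fA$ be a nonzero projection, and let $\xi\in f\Hil$ be a unit vector. Take a maximal orthogonal family of nonzero projections in $f\fA f$ that annihilate $\xi$. It is countable, so its sum $r$ lies in $\fA$. Put $s=f-r$, so that $s\xi=\xi$. If $b\in s\fA s$ and $b\xi=0$, then the right support of $b$ annihilates $\xi$, and so $b=0$ by maximality. Thus every nonzero projection dominates a projection $s$ for which $s\fA s$ has a separating unit vector in $s\Hil$.

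By maximality and (1), a given $q$ is a countable orthogonal sum of such projections $s_n$, with separating unit vectors $\xi_n$. The normal functional $\omega=\sum_n2^{-n}\langle\,\cdot\,\xi_n,\xi_n\rangle$ on $B(q\Hil)$ is faithful on $q\fA q$. Indeed, if $b\in q\fA q$ and $\omega(b^*b)=0$, then $s_nb^*bs_n\xi_n=0$ for all $n$. Hence $bs_n=0$ for all $n$, and $b=0$.

Let $(b_t)$ be a bounded increasing net of selfadjoint elements of $q\fA q$ with strong limit $T$. Choose increasing indices $t_n$ with $\omega(b_{t_n})\to\omega(T)$, and let $b=\lim_nb_{t_n}\in q\fA q$. Given $t$, choose increasing indices $t_n'\ge t,t_n$, and let $b'=\lim_nb_{t_n'}\in q\fA q$. Then $b\le b'\le T$, so $\omega(b'-b)=0$, and $b=b'\ge b_t$. Hence $T=b\in q\fA q$. Kadison's theorem now gives (3).
\endproof

\begin{lemma}\label{sfMorita}
If $\fA$ is locally $\sigma$-finite, then every $\bw$-algebra that is $\bw$-Morita equivalent to $\fA$ is locally $\sigma$-finite and $\sigma$-paraunital.
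\end{lemma}

\proof
Write the two algebras as $\sigma$-full corners $\fA=P\fC P$ and $\fB=P^\perp\fC P^\perp$. As in the proof of Theorem~\ref{complete}, the projections of $\fA$ form a $\sigma$-full family in $\fC$. By Lemma~\ref{compare}, a nonzero projection $q\in\fB$ is a countable sum of nonzero projections $f_n=v_n^*v_n$ with $v_nv_n^*\in\fA$. Each $f_n\fB f_n=f_n\fC f_n$ is isomorphic to $v_nv_n^*\fA v_nv_n^*$, and so has a faithful state $\omega_n$. Then $b\mapsto\sum_n2^{-n}\omega_n(f_nbf_n)$ is faithful on $q\fB q$. By Lemma~\ref{sfinite}, $\fB$ is locally $\sigma$-finite.

Let $(p_i)$ be a maximal orthogonal family of nonzero projections in $\fB$. Let $b\in\fB$ be nonzero with left support $q$, and let $\omega$ be a faithful state on $q\fB q$. Since $\sum_i\omega(qp_iq)\le1$, we have $p_ib=0$ for $i$ outside a countable set $J$. The left support of $b-\sum_{i\in J}p_ib\in\fB$ is orthogonal to every $p_i$, so it vanishes. Thus $(p_i)$ is a partition of unity.
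\endproof

\begin{thm}\label{main}
Let $\fA$ be a $\bw$-algebra. Exactly one of the following holds.
\begin{enumerate}
\item $\fA$ is locally $\sigma$-finite. In this case a $\bw$-algebra $\fB$ is $\bw$-Morita equivalent to $\fA$ if and only if $\K^\sigma_\kappa(\fA)\cong\K^\sigma_\kappa(\fB)$ for $\kappa=\max\{w(\fA),w(\fB)\}$.
\item For every regular $\kappa\ge\max\{\aleph_2,w(\fA)\}$ there is a family of $2^\kappa$ $\bw$-algebras of weight at most $\kappa$, all $\bw$-Morita equivalent to $\fA$, none of which is stably isomorphic to $\fA$ or to another member of the family.
\end{enumerate}
Thus the $\bw$-Morita equivalence class of $\fA$ consists either of one stable isomorphism class or of a proper class of them. In both cases, its $\sigma$-paraunital members form exactly one stable isomorphism class.
\end{thm}

\proof
If $\fA$ is locally $\sigma$-finite, then the assertion in (1) follows from Lemma~\ref{sfMorita} and Theorem~\ref{positive}, and it excludes (2).

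Suppose that $\fA$ is not locally $\sigma$-finite, and let $\kappa$ be as in (2). Since $\kappa\ge\aleph_2$ is regular, the ordinals below $\kappa$ of cofinality $\omega_1$ form a stationary set. By Solovay's theorem \cite[Theorem~8.10]{Jech}, every stationary subset of $\kappa$ is a disjoint union of $\kappa$ stationary sets. Taking unions of subfamilies, we obtain $2^\kappa$ sets $S$ of ordinals of cofinality $\omega_1$ whose classes $[S]$ are distinct. Discard the one, if any, with $[S]=\Gamma_\kappa(\fA)$. By Propositions~\ref{ladder} and~\ref{invariant}, the remaining algebras $\fB_S$ have the properties in (2). Since $\kappa$ may be arbitrarily large, no set of algebras represents all the stable isomorphism classes.

Finally, $\St_{w(\fA)}(\fA)$ is $\sigma$-paraunital and $\bw$-Morita equivalent to $\fA$. So the last statement follows from Theorem~\ref{positive}.
\endproof

\begin{cor}\label{unital}
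A unital $\bw$-algebra $\fA$ is stably isomorphic to every $\bw$-algebra in its $\bw$-Morita equivalence class if and only if it is a $\sigma$-finite von Neumann algebra. If it is not, then this class contains an algebra of weight $\aleph_2$ that is not stably isomorphic to $\fA$.
\end{cor}

\proof
Combine Lemma~\ref{sfinite} with Theorem~\ref{main} for $\kappa=\aleph_2$. The algebra obtained cannot have weight less than $\aleph_2$, by Corollary~\ref{small}.
\endproof

\begin{note}
The second case of Corollary~\ref{unital} includes the bounded Borel functions on $[0,1]$ and the von Neumann algebra $\ell^\infty(\omega_1)$. So the bound $\aleph_1$ in Proposition~\ref{aleph1} and Corollary~\ref{small} is optimal. Moreover, unitality cannot be dropped from even one of the two algebras in Theorem~\ref{bearden}, whatever cardinal is used for the amplification.
\end{note}

\end{document}
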